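\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vc}{\mathcal{V}_c}
\newcommand{\LB}{\overline{\tau}_{1,2}}

\begin{document}
\title[Surfaces of arbitrary genus through a great circle]{On the conformal area of surfaces of arbitrary genus through a great circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed surface of odd genus embedded in $\Sp^3$, and symmetric about a great circle lying on it, has conformal area at least $2\pi^2$. Equality holds only for conformal images of the Clifford torus. Among surfaces of odd genus bounded by a great circle and symmetric about the polar circle, we show that the Lawson M\"obius band minimizes area and Willmore energy. Without symmetry we obtain an explicit, non-sharp lower bound for conformal area. We also compute the low free boundary widths of the complement of a tube about a great circle, as asked by J. Bernstein and D. Ketover. Their conjecture that the Lawson band is the non-flat minimal filling of least area is not settled here.
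\end{abstract}

\maketitle

\section{Introduction}

Regard $\Sp^3$ as the unit sphere of $\C^2$, with coordinates $(z,w)$, and put $C=\{w=0\}$. Besides the hemispheres, the circle $C$ bounds many minimal surfaces \cite{BKfill}. The best known is the Lawson band \cite{Lawson}
\[
\LB=\{(z,w)\in\Sp^3 : z^2\overline{w}\geq 0\},\qquad
\Area(\LB)=2\pi\int_0^{\pi/2}\sqrt{1+3\cos^2 r}\,dr\approx 4.84\pi .
\]
J. Bernstein and D. Ketover proposed the following counterpart of the theorem of F.C. Marques and A. Neves \cite{MN} on the Clifford torus.

\begin{conjecture}[\cite{BK}]\label{conj}
Apart from the hemispheres, no minimal surface bounded by $C$ has smaller area than $\LB$.
\end{conjecture}

They study it through the \emph{conformal area} of Li and Yau \cite{LY},
\[
\Vc(\Sigma)=\sup\{\Area(F(\Sigma)) : F\in\operatorname{Conf}(\Sp^3)\},
\]
and show that the conformal area of a M\"obius band spanning $C$ is at least the least area of a minimal one. To reach Conjecture \ref{conj} along these lines, one has to allow every genus and to identify the constant.

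We have not been able to do this in general, and Conjecture \ref{conj} remains open. This paper does both in two symmetric situations, and gives a weaker estimate when there is no symmetry. The symmetries are the half-turns about $C$ and about its polar circle,
\[
R(z,w)=(z,-w),\qquad \iota(z,w)=(-z,w).
\]

Our first result concerns closed surfaces. If $C$ lies on a closed embedded surface $S$, the unit normal of $S$ along $C$ is a loop in the unit circle of the $w$-plane. We call its degree the \emph{twisting number} $n(S)$.

\begin{thm}\label{closed}
Let $S\subset\Sp^3$ be a smooth, closed, connected, embedded surface with $C\subset S$ and $R(S)=S$. Suppose that $n(S)\neq0$, which is always so when $S$ has odd genus. Then
\[
\Vc(S)\geq 2\pi^2,
\]
with equality if and only if $S$ is a conformal image of the Clifford torus.
\end{thm}

The Willmore energy dominates the conformal area, so for these surfaces Theorem \ref{closed} strengthens the Willmore inequality of \cite{MN}. The strengthening fails for general surfaces, since there are tori with $\Vc<2\pi^2$ \cite{Bryant,MR}. The quotient $S/R$ spans the singular circle of the orbifold $\Sp^3/R$. Thus Theorem \ref{closed} is the sharp, all-genus form of the conformal area bound of \cite{BK} when the angle around $C$ is $\pi$ rather than $2\pi$.

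For the angle $2\pi$ we prove the following. The genus of a non-orientable surface is its number of cross-caps, and
\[
\mathcal W(\Sigma)=\int_\Sigma\Big(1+\frac14|\mathbf H|^2\Big)
\]
is the Willmore energy. There is no boundary term because $C$ is a geodesic.

\begin{thm}\label{fillings}
Let $\Sigma\subset\Sp^3$ be a smooth, compact, connected, embedded, non-orientable surface of odd genus with $\partial\Sigma=C$.
\begin{enumerate}
\item If $\iota(\Sigma)=\Sigma$, then $\mathcal W(\Sigma)\geq\Area(\Sigma)\geq\Area(\LB)$. The last inequality is strict unless $\Sigma$ is congruent to $\LB$.
\item In general, $\Vc(\Sigma)\geq\frac{2\sqrt{41}}{3}\pi\approx4.27\pi$.
\end{enumerate}
\end{thm}

The method behind (2) becomes sharp once a large enough tube about $C$ is removed. For $0<\lambda<\pi/2$, let $H_\lambda$ be the solid torus of points at distance at least $\lambda$ from $C$. Its meridian disks have area
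\[
A_\lambda=2\pi(1-\sin\lambda).
\]
The space of relative mod $2$ cycles in $H_\lambda$ has two components. Write $\omega_p^+(H_\lambda)$ for the $p$-widths of the component of the zero cycle, and $\omega_p^-(H_\lambda)$ for those of the component of a meridian disk. In \cite[Section 8]{BK} it is asked what the low widths are when $\lambda\geq\pi/4$.

\begin{thm}\label{widths}
Let $N\geq1$ be an integer with $N^2(1-\sin\lambda)\leq4$, and let $\epsilon$ be the sign of $(-1)^N$. Then
\[
\omega^{\epsilon}_{N-1}(H_\lambda)=\omega^{\epsilon}_{N}(H_\lambda)=NA_\lambda .
\]
In particular, for every $\lambda\in[\pi/4,\pi/2)$,
\[
\omega_0^-=\omega_1^-=A_\lambda,\qquad \omega_1^+=\omega_2^+=2A_\lambda,\qquad \omega_2^-=\omega_3^-=3A_\lambda .
\]
\end{thm}

\subsection{Connections with earlier work}
The two-parameter conformal family, and the fact that its boundary records how a surface turns along $C$, are due to Bernstein and Ketover \cite{BK}. Their construction is modeled on \cite{MN}. A five-parameter version in $\Sp^4$ \cite{BKS4}, together with the index theorem of Carlotto, Li and Wang \cite{CLW}, gives the sharp bound $6\pi$ for surfaces with non-zero normal Euler number. The index theorem that would be needed for Conjecture \ref{conj} is open; see \cite{BKlow} for partial results.

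Symmetry was used for the Willmore inequality by A. Ros \cite{Ros}, who treated antipodally invariant surfaces of odd genus. Our min-max argument uses the Allen--Cahn approach of M. Guaraco \cite{Guaraco}. Guaraco and Parise \cite{GP} show that the cone over $\LB$ is area-minimizing by slicing it with the level sets of $|w|$; Theorem \ref{fillings}(1) uses the same slices inside $\Sp^3$. Bounding widths from below by bisecting disjoint regions goes back to Gromov and Guth \cite{Guth}. Widths of $\Sp^2\times\Sp^1$ with a long circle factor, a situation similar to Theorem \ref{widths}, are studied in \cite{Product}.

\subsection{Sketch}
In Theorem \ref{closed}, the map $R$ exchanges the two sides of $S$. Hence $S$ and its conformal images are modeled by functions that are odd under $R$. Near the boundary of the conformal family the surfaces are close to great spheres containing $C$, and the barycenter of the enclosed region winds $n(S)$ times about the origin. Any disk with this boundary therefore contains a region with barycenter zero, whose boundary has area definitely above $4\pi$.

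Min-max among odd functions then yields a stationary varifold. It is stationary for all variations, not only those fixing $C$. So the area bound of \cite{MN} applies to it, and no classification of surfaces of low Dirichlet index is needed.

For Theorem \ref{fillings}(2) and Theorem \ref{widths}, we cut the space into $N$ equal wedges about $C$. Rotating the wedges supplies one extra parameter, so an $(N-1)$-parameter family suffices to bisect all of them. Each wedge is then compared with a hemisphere of $\Sp^3$.

Section \ref{sec:surfaces} describes surfaces by odd functions and proves Theorem \ref{fillings}(1). Section \ref{sec:family} treats the conformal family. Section \ref{sec:minmax} proves Theorem \ref{closed}, and Section \ref{sec:wedges} proves the remaining statements. Section \ref{sec:problems} lists some open problems.

\subsection{Notation}
We use the coordinates
\[
(z,w)=(\sin r\,e^{i\theta},\cos r\,e^{i\varphi}),\qquad 0\leq r\leq\pi/2,
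\]
and write $\rho=\cos r$. The round metric is $dr^2+\sin^2r\,d\theta^2+\rho^2d\varphi^2$. Let $D$ be the open unit hemisphere with polar coordinates $(r,\theta)$, so that $\Sp^3\setminus C=D\times\R/2\pi\Z$. Then $H_\lambda=D_\lambda\times\R/2\pi\Z$, where $D_\lambda=\{r\leq\pi/2-\lambda\}$. We set $D_0=D$ and $H_0=\Sp^3\setminus C$.

\section{Surfaces through a great circle}\label{sec:surfaces}

\subsection{Euler number and odd functions}
Let $\Sigma$ be a smooth, compact, connected, embedded surface with $\partial\Sigma=C$. Its inner conormal at $(e^{i\theta},0)$ is $(0,e^{i\varphi_0(\theta)})$ for a smooth function $\varphi_0:\R\to\R$. The \emph{Euler number} $e(\Sigma)$ is defined by
\[
\varphi_0(\theta+2\pi)=\varphi_0(\theta)+2\pi e(\Sigma).
\]
We use Whitney's congruence \cite{Whitney}, in the form recorded in \cite[Section 1]{BKlow}:
\begin{equation}\label{whitney}
e(\Sigma)\equiv 2\,\big(1-\chi(\Sigma)\big)\pmod 4 .
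\end{equation}
For orientable $\Sigma$ it holds because $e(\Sigma)=0$. In the setting of Theorem \ref{fillings} it gives $e(\Sigma)\equiv2\pmod4$.

The preimage of $\Sigma\setminus C$ in the simply connected space $D\times\R$ is a properly embedded surface. So there is a function $u$ with values $\pm1$ on its complement which changes sign across it, and $u$ is unique up to sign. A small loop linking $C$ meets $\Sigma$ once. Hence
\begin{equation}\label{odd}
u(r,\theta,\varphi+2\pi)=-u(r,\theta,\varphi).
\end{equation}
The hemisphere $\{\varphi=s\}$ corresponds to
\[
U_s(\varphi)=\operatorname{sign}\sin\frac{\varphi-s}{2},\qquad U_{s+2\pi}=-U_s .
\]
Near $C$, the surface $\Sigma$ is a graph $\varphi=\varphi_0(\theta)+O(\rho)$. After fixing the sign of $u$, it follows that
\begin{equation}\label{nearC}
u(r,\theta',\varphi)\to U_{\varphi_0(\theta)}(\varphi)\quad\text{as }(r,\theta')\to(\pi/2,\theta),
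\end{equation}
for every $\varphi\notin\varphi_0(\theta)+2\pi\Z$.

\begin{lemma}\label{parity}
Let $S$ be a smooth, closed, connected, embedded surface of genus $g$ with $C\subset S$ and $R(S)=S$. Then $R$ exchanges the two components of $\Sp^3\setminus S$, and $n(S)\equiv g\pmod2$.
\end{lemma}

\begin{proof}
The map $R$ fixes $C$ and reverses the unit normal of $S$ along $C$. This gives the first claim.

The map $(r,\theta,\varphi)\mapsto(r,\theta,2\varphi)$ identifies $\Sp^3/R$ with $\Sp^3$. It sends $S/R$ to an embedded surface with boundary $C$ and Euler number $2n(S)$. The Euler characteristic of that surface is $\chi(S)/2=1-g$. Now apply \eqref{whitney}.
\end{proof}

\subsection{Proof of Theorem \ref{fillings}(1)}
The lift $(r,\theta,\varphi)\mapsto(r,\theta+\pi,\varphi)$ of $\iota$ preserves the preimage of $\Sigma$, so $u\circ\iota=\pm u$. The invariance of $\Sigma$ also shows that $\varphi_0(\theta+\pi)-\varphi_0(\theta)$ takes values in $2\pi\Z$. It is therefore constant, and equal to $\pi e(\Sigma)$. Since $e(\Sigma)/2$ is odd, \eqref{nearC} gives
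\begin{equation}\label{anti}
u\circ\iota=-u .
\end{equation}

Let $r\in(0,\pi/2)$ be a regular value of the coordinate $r$ on $\Sigma$, and let $\gamma_r$ be the corresponding level curve. By \eqref{odd}, every $\varphi$-circle of the torus at radius $r$ meets $\gamma_r$. By \eqref{anti}, every $\theta$-circle meets $\gamma_r$ at least twice. Hence
\[
\int_{\gamma_r}|d\theta|\geq2\pi,\qquad \int_{\gamma_r}|d\varphi|\geq4\pi .
\]
Minkowski's inequality now gives
\begin{equation}\label{length}
\operatorname{Length}(\gamma_r)\geq
\Big[\sin^2r\Big(\int_{\gamma_r}|d\theta|\Big)^2+\cos^2r\Big(\int_{\gamma_r}|d\varphi|\Big)^2\Big]^{1/2}
\geq2\pi\sqrt{1+3\cos^2r}.
\end{equation}
As $|\nabla_\Sigma r|\leq1$, the coarea formula yields $\Area(\Sigma)\geq\Area(\LB)$.

Suppose that equality holds. Then $|\nabla_\Sigma r|=1$ on $\Sigma\cap\{0<r<\pi/2\}$, so this set is a union of segments on which $\theta$ and $\varphi$ are constant. Following these segments to $C$, we see that every $\gamma_r$ is the graph $\varphi=\varphi_0(\theta)$. Equality in \eqref{length} forces $|\varphi_0'|\equiv2$. Thus $\Sigma$ is a rotation of $\LB$ or of its mirror image. \qed

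\begin{rmk}\label{equivariant}
Integrating \eqref{length} over $r\leq\pi/2-\lambda$ shows that $\LB\cap H_\lambda$ has least area among the free boundary surfaces in $H_\lambda$ whose sign function satisfies \eqref{odd} and \eqref{anti}. This holds for every $\lambda$. It is one answer to the question in \cite[Section 8]{BK} of whether these restrictions solve a variational problem.
\end{rmk}

\section{The conformal family}\label{sec:family}

Let $B$ be the open unit disk in the plane $\{w=0\}$. Following \cite{BK}, for $v\in B$ we consider the conformal map
\[
F_v(x)=\frac{1-|v|^2}{|x-v|^2}(x-v)-v,\qquad F_v^{-1}=F_{-v}.
\]
It multiplies the coordinate $w$ by a positive function. Hence it preserves $C$ and the angle $\varphi$, and it commutes with $R$. For $p\in C$ and $y\notin C$ we have
\begin{equation}\label{push}
F_v^{-1}(y)\to p\quad\text{as }v\to p .
\end{equation}
The next two lemmas are versions of the description of the boundary of this family in \cite[Section 3]{BK}.

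\begin{lemma}\label{limfill}
Let $\Sigma$ and $u$ be as in Section \ref{sec:surfaces}. Then $v\mapsto u_v=u\circ F_v^{-1}$ extends to a continuous map $\overline B\to L^1(D\times[0,2\pi])$. Its value at $(e^{i\theta},0)$ is $U_{\varphi_0(\theta)}$.
\end{lemma}

\begin{proof}
Combine \eqref{push} with \eqref{nearC} and use dominated convergence.
\end{proof}

\begin{lemma}\label{limclosed}
Let $S=\partial\Omega$ be a smooth closed embedded surface containing $C$. Let $(0,\nu(p))$ be its unit normal at $p\in C$, pointing into $\Omega$. There is a constant $c>0$ such that, as $t\to1^-$ and uniformly in $p\in C$,
\[
\Area(F_{tp}(S))\to4\pi,\qquad \int_{F_{tp}(\Omega)}w\;d\mathrm{vol}\to c\,\nu(p).
\]
\end{lemma}

\begin{proof}
We have
\[
\Area(F_{tp}(S))=\int_S\Big(\frac{1-t^2}{(1-t)^2+t|x-p|^2}\Big)^2dA(x).
\]
Rescale about $p$ by the factor $(1-t)^{-1}$. The rescaled surfaces converge to a plane, and they have uniformly quadratic area growth. So the integral tends to $\int_{\R^2}4(1+|y|^2)^{-2}dy=4\pi$.

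Near $C$, the region $\Omega$ has the form $\{\operatorname{Re}(w\,\overline{\nu})>O(|w|^2)\}$. Since $F_v$ preserves $\varphi$, \eqref{push} shows that $F_v(\Omega)$ converges in $L^1$ to the hemisphere $\{\operatorname{Re}(w\,\overline{\nu(p)})>0\}$ as $v\to p$. This gives the second limit.

Both arguments apply along any sequence $t_jp_j\to p$, so the convergence is uniform.
\end{proof}

\section{Min-max for odd functions}\label{sec:minmax}

Call a set $\Omega\subset\Sp^3$ \emph{odd} if $R(\Omega)$ agrees with the complement of $\Omega$ up to a null set. Put $m(\Omega)=\int_\Omega w\,d\mathrm{vol}\in\C$.

\begin{lemma}\label{gap}
There is $\delta>0$ such that every odd set $\Omega$ with $m(\Omega)=0$ has perimeter at least $4\pi+\delta$.
\end{lemma}

\begin{proof}
An odd set has half the volume of $\Sp^3$. Its perimeter is therefore at least $4\pi$, with equality only for hemispheres. An odd hemisphere has the form $\{\operatorname{Re}(w\bar\nu)>0\}$ and has $m\neq0$. The claim follows from compactness for sets of bounded perimeter and lower semicontinuity of perimeter.
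\end{proof}

We use two known results. For $\varepsilon>0$ let
\[
E_\varepsilon(f)=\frac1\sigma\int_{\Sp^3}\frac{\varepsilon}{2}|\nabla f|^2+\frac{(1-f^2)^2}{4\varepsilon},\qquad \sigma=\frac{2\sqrt2}{3}.
\]
With this normalization, $E_\varepsilon$ $\Gamma$-converges to perimeter \cite{Modica}.

\begin{thm}[Hutchinson--Tonegawa \cite{HT}; see \cite{Guaraco} for manifolds]\label{HT}
Let $f_j$ be critical points of $E_{\varepsilon_j}$ with $\varepsilon_j\to0$, $|f_j|\leq1$ and bounded energy. Along a subsequence, $f_j\to2\chi_\Omega-1$ in $L^1$ for some set $\Omega$, and $E_{\varepsilon_j}(f_j)$ converges to the mass of a stationary integral varifold $V$. The multiplicity of $V$ is odd almost everywhere on the reduced boundary $\partial^*\Omega$, and even almost everywhere else.
\end{thm}

\begin{thm}[Almgren \cite{Almgren}, Marques--Neves \cite{MN}]\label{MN}
A closed embedded minimal surface in $\Sp^3$ that is not a great sphere has area at least $2\pi^2$. Equality holds only for Clifford tori.
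\end{thm}

\begin{prop}\label{minmax}
Let $\Delta$ be a closed disk. Let $\{S_v=\partial\Omega_v\}_{v\in\Delta}$ be a smooth family of closed embedded surfaces, with each $\Omega_v$ odd. Suppose that $\Area(S_v)<4\pi+\delta$ for $v\in\partial\Delta$, and that $v\mapsto m(\Omega_v)$ has non-zero winding number on $\partial\Delta$. Then
\[
\max_{v\in\Delta}\Area(S_v)\geq2\pi^2 .
\]
\end{prop}

\begin{proof}
Let $A$ be the maximum, and assume that $A<2\pi^2$.

\emph{Step 1: critical points.} Let $X=\{f\in W^{1,2}(\Sp^3): f\circ R=-f\}$, and put $m(f)=\frac12\int fw\,d\mathrm{vol}$. Let $d_v$ be the signed distance to $S_v$, positive in $\Omega_v$. Let $\psi_\varepsilon$ be the odd continuous function which equals $\tanh(t/(\sqrt2\,\varepsilon))$ for $0\leq t\leq\sqrt\varepsilon$, equals $1$ for $t\geq2\sqrt\varepsilon$, and is affine in between.

The surfaces $S_v$ have tubular neighborhoods of uniform size. So for small $\varepsilon$, the formula $h_\varepsilon(v)=\psi_\varepsilon(d_v)$ defines a continuous map $\Delta\to X$. Uniformly in $v$,
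\[
E_\varepsilon(h_\varepsilon(v))\to\Area(S_v),\qquad m(h_\varepsilon(v))\to m(\Omega_v).
\]
Define
\[
c_\varepsilon=\inf_h\max_{v\in\Delta}E_\varepsilon(h(v)),
\]
where $h$ ranges over the continuous maps $\Delta\to X$ that agree with $h_\varepsilon$ on $\partial\Delta$.

For small $\varepsilon$ and any such $h$, the function $m\circ h$ has non-zero winding number on $\partial\Delta$. It therefore vanishes somewhere in $\Delta$, and so
\[
c_\varepsilon\geq\inf\{E_\varepsilon(f):f\in X,\ m(f)=0\}.
\]
Sequences of bounded energy are precompact in $L^1$, and the conditions $f\circ R=-f$ and $m(f)=0$ pass to $L^1$ limits. Thus $\Gamma$-convergence and Lemma \ref{gap} give
\begin{equation}\label{levels}
4\pi+\delta\leq\liminf_{\varepsilon\to0} c_\varepsilon\leq\limsup_{\varepsilon\to0} c_\varepsilon\leq A .
\end{equation}
In particular $c_\varepsilon>\max_{\partial\Delta}E_\varepsilon\circ h_\varepsilon$ for small $\varepsilon$.

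The quartic term is subcritical in dimension three, so $E_\varepsilon|_X$ satisfies the Palais--Smale condition. The minimax principle gives a critical point $f_\varepsilon$ of $E_\varepsilon|_X$ with energy $c_\varepsilon$. The functional $E_\varepsilon$ is invariant under the isometry $f\mapsto-f\circ R$, whose fixed space is $X$. Hence $f_\varepsilon$ is critical on all of $W^{1,2}(\Sp^3)$. It is smooth, and $|f_\varepsilon|\leq1$ by the maximum principle.

\emph{Step 2: regularity of the limit.} By Theorem \ref{HT} and \eqref{levels}, we obtain a set $\Omega$ and a stationary integral varifold $V$ of mass $M$, where $4\pi<M<2\pi^2$. The monotonicity formula for the cone over $V$ bounds every density of $V$ by $M/4\pi<2$. So $V$ has multiplicity one almost everywhere. By the parity statement in Theorem \ref{HT}, it is the varifold of $\partial^*\Omega$. In particular the mod $2$ chain associated with $V$ is a cycle.

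By \cite{White}, this property is preserved under limits of stationary integral varifolds. It therefore holds for each tangent cone of $V$. The link of a tangent cone is a stationary geodesic net \cite{AA} with all densities below $2$, so its vertices have valence at most three. Valence three is excluded because the link is a cycle mod $2$. Hence the link is a union of disjoint great circles, that is, a single great circle.

By Allard's theorem \cite{Allard}, $V$ is a smooth closed embedded minimal surface of multiplicity one. It is connected, since $M<8\pi$. Its area lies strictly between $4\pi$ and $2\pi^2$, which contradicts Theorem \ref{MN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
The statement about odd genus is contained in Lemma \ref{parity}. By the same lemma, $S$ bounds an odd set $\Omega$. Since $F_v$ commutes with $R$, the sets $\Omega_v=F_v(\Omega)$ are also odd. Put $S_v=\partial\Omega_v$ and $\Delta=\{v\in B:|v|\leq t\}$.

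By Lemma \ref{limclosed}, we can choose $t<1$ so that two things hold on $\partial\Delta$. First, $\Area(S_v)<\min(4\pi+\delta,2\pi^2)$. Second, $m(\Omega_v)$ has winding number $n(S)\neq0$. Proposition \ref{minmax} then gives
\[
\Vc(S)\geq\max_\Delta\Area(S_v)\geq2\pi^2 .
\]

Suppose that $\Vc(S)=2\pi^2$. The set $K$ of those $v\in\Delta$ with $\Area(S_v)=2\pi^2$ is non-empty, compact and disjoint from $\partial\Delta$. We claim that $S_v$ is minimal for some $v\in K$.

If not, choose a smooth function $\eta\geq0$ on $\Delta$ which equals $1$ on $K$ and vanishes near $\partial\Delta$. Move each $S_v$ by the normal exponential map along $s\,\eta(v)\mathbf H_{S_v}$. The mean curvature vector is $R$-equivariant, so for small $s$ the new family still satisfies the hypotheses of Proposition \ref{minmax}. For $v\in K$, the $s$-derivative of area at $s=0$ is $-\int|\mathbf H_{S_v}|^2<0$. By compactness, the maximal area of the new family is below $2\pi^2$ for small $s>0$. This contradicts Proposition \ref{minmax}.

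So some $S_v$ is minimal with area $2\pi^2$, and it is a Clifford torus by Theorem \ref{MN}. Conversely, the Clifford torus has conformal area $2\pi^2$ \cite{LY}.
\end{proof}

\section{Wedges and widths}\label{sec:wedges}

\subsection{Sweepouts}
For $0\leq\lambda<\pi/2$ and $\epsilon=\pm1$, let $\mathcal U_\lambda^\epsilon$ be the set of functions $u:D_\lambda\times\R\to\{\pm1\}$ such that $u(\cdot,\varphi+2\pi)=\epsilon\,u(\cdot,\varphi)$ and $\{u=1\}$ has finite relative perimeter per period. We give it the $L^1$ topology, and we write $\mathbf M(u)$ for the relative perimeter per period.

For $\lambda>0$, the two components of the space of relative mod $2$ cycles in $H_\lambda$ are the quotients $\mathcal Z_\lambda^\epsilon=\mathcal U_\lambda^\epsilon/\{\pm1\}$, and $\mathbf M$ is the mass. We use the same notation when $\lambda=0$.

Let $X$ be a finite complex. A continuous map $X\to\mathcal Z^\epsilon_\lambda$ pulls back the double cover $\mathcal U^\epsilon_\lambda\to\mathcal Z^\epsilon_\lambda$ to a double cover $\tilde X\to X$, with class $a\in H^1(X;\Z_2)$. The map is a \emph{$p$-sweepout} if $a^p\neq0$. The width $\omega_p^\epsilon(H_\lambda)$ is the infimum of $\sup_X\mathbf M$ over $p$-sweepouts with no concentration of mass; compare \cite{LMN}.

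\begin{lemma}\label{bisect}
Let $T=2\pi/N$ and $\epsilon=(-1)^N$. Let $\mu$ be a measure with bounded density on $D_\lambda\times(0,T)$. Every $(N-1)$-sweepout in $\mathcal Z_\lambda^\epsilon$ has a member $\pm u$ for which there is $t\in\R$ with
\[
\int u(\cdot,\varphi+t+jT)\,d\mu=0\qquad\text{for }j=0,\dots,N-1 .
\]
\end{lemma}

\begin{proof}
For $(x,t)\in\tilde X\times\R$, let $y(x,t)\in\R^N$ be the vector of these $N$ integrals. The map $y$ is continuous, and it is odd under the deck transformation of $\tilde X$. Moreover $y(x,t+T)=Qy(x,t)$, where
\[
Q(y_0,\dots,y_{N-1})=(y_1,\dots,y_{N-1},\epsilon y_0),\qquad \det Q=(-1)^{N-1}\epsilon=-1 .
\]
Thus $y$ is a section of a bundle $L\otimes E$ over $X\times\R/T\Z$. Here $L$ is the line bundle on $X$ with $w_1(L)=a$, and $E$ is the non-orientable bundle of rank $N$ on the circle.

Let $b$ generate $H^1(\R/T\Z;\Z_2)$. Then
\[
w_N(L\otimes E)=a^N+a^{N-1}b .
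\]
This class is non-zero because $a^{N-1}\neq0$. Hence $y$ has a zero.
\end{proof}

We compare wedges with the hemisphere $\Sp^3_+=D\times(0,\pi)$. Reflecting across $\partial\Sp^3_+$ and applying the isoperimetric inequality in $\Sp^3$, we see that
\begin{equation}\label{iso}
\text{a subset of $\Sp^3_+$ of half its volume has relative perimeter at least $2\pi$.}
\end{equation}

\begin{lemma}\label{wedge}
Let $0<\lambda<\pi/2$, $\kappa=1-\sin\lambda$ and $T\geq\pi\sqrt\kappa$. There is a measure $\mu$ with bounded density on the wedge $W=D_\lambda\times(0,T)$ such that every set bisecting $\mu$ has relative perimeter at least $A_\lambda$ in $W$.
\end{lemma}

\begin{proof}
Define $\Phi(r,\theta,\varphi)=(r',\theta,\pi\varphi/T)$, where
\[
1-\cos r'=\frac{1-\cos r}{\kappa}.
\]
This is a diffeomorphism from the interior of $W$ onto $\Sp^3_+$. Put $\rho'=\cos r'$, and note that $\rho'\leq\rho$. In the orthonormal coordinate frames, $d\Phi$ is diagonal with entries
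\[
s_r=\sqrt{\frac{1+\rho}{\kappa(1+\rho')}},\qquad
s_\theta=\sqrt{\frac{1+\rho'}{\kappa(1+\rho)}},\qquad
s_\varphi=\frac{\pi\rho'}{T\rho}.
\]
Thus $s_rs_\theta=1/\kappa$ and $s_\theta\leq s_r$. The function $\rho/\sqrt{1+\rho}$ is increasing, so
\[
s_\theta s_\varphi\leq s_rs_\varphi\leq\frac{\pi}{T\sqrt\kappa}\leq\frac1\kappa .
\]
Hence $\Phi$ multiplies the area of any surface by at most $1/\kappa$.

Let $\mu$ be the pull-back by $\Phi$ of the volume measure. By \eqref{iso}, a set bisecting $\mu$ has relative perimeter at least $2\pi\kappa=A_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{widths}]
The hypothesis on $N$ says that $T=2\pi/N\geq\pi\sqrt\kappa$. By Lemmas \ref{bisect} and \ref{wedge}, every $(N-1)$-sweepout has a member with mass at least $A_\lambda$ in each of $N$ disjoint wedges. So $\omega^\epsilon_{N-1}\geq NA_\lambda$.

For the upper bound, consider the real-valued functions
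\[
P(\varphi)=\sum_{|j|\leq N,\ j\equiv N\ (\mathrm{mod}\ 2)}c_je^{ij\varphi/2}.
\]
They form a vector space of dimension $N+1$, and they satisfy $P(\varphi+2\pi)=\epsilon P(\varphi)$. The function $e^{iN\varphi/2}P$ is a polynomial of degree at most $N$ in $e^{i\varphi}$. So a non-zero $P$ has at most $N$ zeros per period.

Thus $P\mapsto\operatorname{sign}P$ is a continuous odd map from $\Sp^N$ to $\mathcal U_\lambda^\epsilon$. It defines an $N$-sweepout by unions of at most $N$ meridian disks, and there is no concentration of mass. Hence $\omega^\epsilon_N\leq NA_\lambda$. Since $\omega^\epsilon_{N-1}\leq\omega^\epsilon_N$, the first statement follows.

For $\lambda\geq\pi/4$ we have $9(1-\sin\lambda)<4$, so $N=1,2,3$ are all allowed.
\end{proof}

\subsection{Proof of Theorem \ref{fillings}(2)}
Let $X$ be the complex obtained by attaching $\overline B$ to the circle $\R/2\pi\Z$ along the map $e^{i\theta}\mapsto\varphi_0(\theta)$. This map has degree $e(\Sigma)$. By Lemma \ref{limfill}, the assignments $v\mapsto\pm u_v$ and $s\mapsto\pm U_s$ define a continuous map $X\to\mathcal Z_0^{-}$.

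Since $U_{s+2\pi}=-U_s$, the class $a$ is non-zero on the circle. Its square is its Bockstein, which is $e(\Sigma)/2$ times the generator of $H^2(X;\Z_2)$. As $e(\Sigma)\equiv2\pmod4$, the map is a $2$-sweepout.

The map $\Phi(r,\theta,\varphi)=(r,\theta,3\varphi/2)$ sends the wedge $D\times(0,2\pi/3)$ onto $\Sp^3_+$. Apply Lemma \ref{bisect} with $N=3$ and $\mu=\Phi^*\mathrm{vol}$. Let $\Sigma'$ be the resulting member of the family. Let $c$ be the component of its unit normal in the $\varphi$-direction, which is defined up to sign.

The map $\Phi$ multiplies the area element of $\Sigma'$ by $\big(c^2+\frac94(1-c^2)\big)^{1/2}$. Applying \eqref{iso} in each of the three wedges gives
\[
\int_{\Sigma'}\sqrt{\tfrac94-\tfrac54c^2}\;dA\geq6\pi .
\]
The projection $\Sigma'\setminus C\to D$ has Jacobian $|c|$, and it is onto by \eqref{odd}. So
\[
\int_{\Sigma'}|c|\,dA\geq2\pi .
\]
Now $1=\frac49\big(\frac94-\frac54c^2\big)+\frac59c^2$. Minkowski's inequality therefore gives
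\[
\Area(\Sigma')\geq\sqrt{\tfrac49(6\pi)^2+\tfrac59(2\pi)^2}=\frac{2\sqrt{41}}{3}\pi .
\]
In particular $\Sigma'$ is not a hemisphere. So $\Sigma'=F_v(\Sigma)$ for some $v\in B$, and the theorem follows. \qed

\section{Problems}\label{sec:problems}

Give $\varphi$ the period $\alpha$ in place of $2\pi$, so that the metric has cone angle $\alpha$ along $C$. The Lawson band is then replaced by a helicoid of area
\[
2\pi\int_0^{\pi/2}\Big(\sin^2r+\frac{\alpha^2}{\pi^2}\cos^2r\Big)^{1/2}dr .
\]
For $\alpha=\pi$ the helicoid is the quotient of the Clifford torus, and Theorem \ref{closed} shows that it minimizes the largest area in the conformal family. For $\alpha\geq3\pi$ each of the three wedges of Section \ref{sec:wedges} has angle at least $\pi$. The argument given there shows that the second width is exactly $6\pi$, which is less than the area of the helicoid. Conjecture \ref{conj} concerns the intermediate value $\alpha=2\pi$.

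\begin{question}
For which cone angles does the helicoid realize the second width?
\end{question}

The proof of Theorem \ref{fillings}(1) relies on the order of $\iota$ being even.

\begin{question}
Does $\LB$ minimize area among the surfaces spanning $C$ that are invariant under $(z,w)\mapsto(e^{2\pi i/3}z,e^{4\pi i/3}w)$?
\end{question}

In the solid Clifford torus $H_{\pi/4}$, the restricted Lawson band has area about $2.91\pi$. This is slightly less than $5A_{\pi/4}\approx2.93\pi$.

\begin{question}
Is $\omega_4^-(H_{\pi/4})$ realized by $\LB\cap H_{\pi/4}$?
\end{question}

\end{document}
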